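\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathbf e}

\title{The Time Complexity of Approximating Euclidean Metric Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Euclidean Metric Violation Distance (EMVD) asks for $n$ points in $\R^d$ whose squared distances disagree with as few entries of a given matrix as possible. Fan recently obtained a deterministic $(1+\eps)$-approximation in time $f(d,\eps)(n+L)^{O(1)}$, where $L$ is the input length and $f$ is an unspecified computable function. We determine the best possible $f$, up to logarithmic factors in the exponent. Let $T=d^3/\eps+d^2/\eps^2$. We give a deterministic scheme with $f=2^{O(T\log^3T)}$. Conversely, $f=2^{o(T)}$ would refute Gap-ETH, and $f=2^{T/\log^cT}$ would refute ETH for a suitable constant $c$. The lower bounds cover every dimension and every accuracy below an absolute constant. Thus the optimal exponent is essentially cubic in $d$ for a small fixed accuracy, and quadratic in $1/\eps$ for a fixed dimension.
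\end{abstract}

\section{Introduction}\label{sec:intro}
A table of measured distances may contain some entries that are arbitrarily wrong. Metric repair~\cite{gilbertjain,fanmvd} asks how few entries must be replaced to make the table consistent. Bentert et al.~\cite{bentert} introduced the version in which the repaired distances must come from points of $\R^d$, under the name \emph{Euclidean Metric Violation Distance} (EMVD).

The input is a symmetric matrix $A\in\Q_{\ge0}^{n\times n}$ with zero diagonal and encoding length $L$. With $V=[n]$ and $X=(x_i)_{i\in V}$, put
\[
 \err_A(X)=\sum_{i<j}\ind[\|x_i-x_j\|^2\ne A_{ij}],\qquad
 \OPT_d(A)=\min_{X\in(\R^d)^n}\err_A(X).
\]
Running times count bit operations. Output coordinates are real algebraic numbers, each given by an integer polynomial and an isolating interval. Logarithms are natural, and accuracy parameters are reciprocals of integers.

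EMVD is strongly NP-hard already on the line~\cite{bentert}. Fan~\cite{fan} gives a deterministic $(1+\eps)$-approximation in time $f(d,\eps)(n+L)^{O(1)}$, that is, an efficient polynomial-time approximation scheme (EPTAS). Independently, Bhore et al.~\cite{bhore} give a randomized scheme whose polynomial exponent depends on $d$ and $\eps$. Both draw on the scheme of Cohen-Addad et al.~\cite{cohenaddad} for $\ell_0$-low-rank approximation. Both also prove hardness of polynomial-time approximation when $d$ is part of the input.

Fan's theorem asserts only that $f$ is computable. The proof calls an additive scheme with an accuracy $\delta$ that is exponentially small in $d$, and that scheme nests quantifier elimination to depth about $1/\delta$. We ask how large $f$ has to be.

\subsection{Our results}
Throughout, let
\[
 T=T(d,\eps)=\frac{d^3}{\eps}+\frac{d^2}{\eps^2},\qquad \Lambda=\log\frac{3d}{\eps}.
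\]
Our first result makes the parameter dependence singly exponential, with no randomness and no assumption on the instance.

\begin{theorem}[Singly exponential deterministic EPTAS]\label{thm:upper}
Given an EMVD instance in dimension $d\ge1$ and $0<\eps\le1$, one can deterministically compute a configuration $X\in(\R^d)^n$ with $\err_A(X)\le(1+\eps)\OPT_d(A)$, together with its cost, in time
\[
 \exp\!\Big(O\Big(\frac{d^3}{\eps}\Lambda+\frac{d^2}{\eps^2}\Lambda^3\Big)\Big)\,(n+L)^{O(1)}.
\]
\end{theorem}

Our second result shows that both terms are necessary. Call a sequence $(d_N,\eps_N)_{N\ge1}$ a \emph{parameter curve} if it is computable in time polynomial in $N$ and $T(d_N,\eps_N)=\Theta(N)$. A curve may keep $d$ fixed, keep $\eps$ fixed, or let both vary.

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $\eps_0,c>0$ with the following property. Fix any parameter curve with $\eps_N\le\eps_0$, and consider algorithms that estimate $\OPT_d(A)$ within a factor $1+\eps$ for the pairs $(d,\eps)$ on the curve. Under Gap-ETH, no such algorithm runs in time $2^{o(T)}(n+L)^{O(1)}$. Under ETH, none runs in time $2^{T/\log^cT}(n+L)^{O(1)}$.
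\end{theorem}

Theorem~\ref{thm:lower} applies to every scheme that reports the cost of its output, which includes Fan's and ours. Under Gap-ETH, the exponents in the two theorems differ by a factor $O(\Lambda^3)$.

\subsection{Technical overview}

\paragraph{Small alphabets.}
As in~\cite{cohenaddad,bhore}, we describe a point by a label. The label lists distance constraints to a sample and subspaces spanned by the sample. As in~\cite{fan,bhore}, the sample positions are real variables. We show that a sample of size $O(d/\eps)$, with labels of $O(d\Lambda)$ bits, already gives \emph{relative} error $O(\eps)$. There are then $O(d^2/\eps)$ real variables, and each contributes $O(d\Lambda)$ to the exponent. This is the first term of $T$.

\paragraph{Choosing the labels.}
A sparsification argument finds $O(d\Lambda^2/\eps^2)$ weighted points whose labels estimate the local costs, again with relative error. Guessing these labels gives the second term. A greedy procedure in the spirit of Mathieu and Schudy~\cite{ms} labels the other points. The resulting cost is $(1+\eps)\OPT+\gamma n^2$, and $\gamma$ enters the exponent only through $\log(1/\gamma)$. We can therefore take $\gamma$ exponentially small in $d$ and remove the additive term by Fan's voting method.

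\paragraph{Lower bounds.}
The norm constraint of a point can encode one linear equation with arbitrarily large coefficients. Combined with an integrality gadget, this lets a point unpack $\Omega(d)$ bits from a single real number. A group of points can store $\Omega(d^2)$ real numbers, and a $(1+\eps)$-approximation must respect $\Omega(1/\eps)$ groups. This encodes $\Omega(d^3/\eps)$ bits. A second construction uses $\Omega(d^2)$ blocks of about $1/\eps^2$ bits. It detects inconsistencies in a block through the variance of a random sum.

Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{A singly exponential deterministic EPTAS}\label{sec:upper}

\paragraph{Problem formulation.}
We work with instances in a dimension $1\le p\le d$, whose rational observations may be negative. In a \emph{free} instance, point $i$ has domain $\mathcal D_i=\R^p$. In a \emph{prescribed-norm} instance, $\mathcal D_i=\{x:\|x\|^2=s_i\}$ for a rational $s_i\ge0$. Let $X^*$ be an optimal configuration in $\prod_i\mathcal D_i$, and let $k$ be its cost. For all $i,j\in V$, including $i=j$, put
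\[
 \ell_{ij}(x,y)=\ind[\|x-y\|^2\ne A_{ij}].
\]
Set $r=p+2$ and $\hat x=(1,x,\|x\|^2)\in\R^r$. The nondegenerate symmetric bilinear form
\[
 [(a,x,b),(a',x',b')]=ab'+a'b-2\langle x,x'\rangle
\]
satisfies $[\hat x,\hat y]=\|x-y\|^2$. For weights $\omega:V\to\R_{\ge0}$, write $\omega(U)=\sum_{j\in U}\omega_j$.

\paragraph{High-level idea.}
Most of the work goes into the following guarantee.

\begin{lemma}[Mixed approximation]\label{lem:mixed}
Let $0<\gamma\le1$ and $\Gamma=(3d/\eps)^d/\gamma$. For either kind of instance, one can deterministically find a feasible configuration of cost at most $(1+\eps)k+\gamma n^2$ in time
\[
 \Gamma^{O(d^2/\eps+d\Lambda^2/\eps^2)}(n+L)^{O(1)}.
\]
\end{lemma}

If this configuration has large cost, it is already a good approximation. Otherwise it reveals a flat that contains almost all points of an optimum. We fix the projections onto that flat and continue in its orthogonal complement. Sections~\ref{sec:algebra}--\ref{sec:mixed} prove Lemma~\ref{lem:mixed}, and Section~\ref{sec:recursion} carries out the recursion.

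\subsection{Exact algebraic computation}\label{sec:algebra}
We use the following result~\cite[Chapter 13]{basu}. Given $s$ integer polynomials of degree at most $\Delta$ in $D$ variables, with coefficients of bit length $B$, one can list all their realizable sign conditions in time $(2s\Delta)^{O(D)}B^{O(1)}$. Each sign condition comes with a sample point, in a real univariate representation of degree $(2\Delta)^{O(D)}$.

Call an equation in $x\in\R^p$ \emph{spherical} if it is linear in $\hat x$.

\begin{lemma}[Explicit solutions]\label{lem:formula}
For a list of $m$ spherical equations, there are $(m+2p)^{O(p)}$ formulas $c+\sqrt g\,w$ such that, for all values of the coefficients, every solvable subsystem is solved by one of the formulas. Here $g$ and the entries of $c,w$ are explicit rational functions of degree $(2p)^{O(1)}$ in the coefficients of at most $p+1$ equations.
\end{lemma}
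\begin{proof}
Fix a solvable subsystem. If one of its equations has a quadratic term, write it as $\|x-c_0\|^2=\rho$ and use it to cancel the quadratic terms of the others. Otherwise let $c_0=0$. The remaining equations are affine. They are equivalent to at most $p$ of them, say $Bx=b$, with independent rows.

Put $c=c_0+B^\top(BB^\top)^{-1}(b-Bc_0)$. If there is no quadratic equation, or if $\ker B=0$, then $c$ is a solution. Otherwise let $w$ be a nonzero column of $I-B^\top(BB^\top)^{-1}B$, and take $g=(\rho-\|c-c_0\|^2)/\|w\|^2$. A formula is specified by the case, the chosen equations, and the chosen column.
\end{proof}

\subsection{Deterministic sampling}
We need quantitative forms of the two sampling tools in~\cite{fan}. The first is the merge-and-reduce method of Matou\v sek~\cite{matousek}.

\begin{lemma}[Compression]\label{lem:compress}
Let $\mathcal R$ be a family of subsets of $V$. Suppose that its traces on any set of at most $2m$ indices can be listed in time $\Pi$. In time $(2nm\Pi)^{O(1)}$ one can find weights $\mu$ with $|\supp\mu|\le m$, $\mu(V)\le2n$, and
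\[
 \big|\,|R|-\mu(R)\big|=O\big(n\log(2n)\sqrt{\log(2\Pi)/m}\big)\qquad\text{for all }R\in\mathcal R.
\]
\end{lemma}
\begin{proof}
If $n\le m$, use unit weights. Otherwise pad $V$ to $m2^h\le2n$ elements, and split it into blocks of size $m$ with unit weights. To merge two blocks, match their elements, keep one element of each pair, and double its weight. By Hoeffding's inequality, some choice changes the weight of every trace by $O(\sqrt{m\log(2\Pi)})$ times the current element weight. The method of conditional expectations finds such a choice. Merge along a binary tree. Each of its $h$ levels adds error $O(n\sqrt{\log(2\Pi)/m})$.
\end{proof}

The second tool is a family of weight functions, the \emph{pools of size $v$}. If $n\le v$, the only pool is $\omega\equiv1$. Otherwise take a prime $\bar n\in[n,2n]$, and for $a,b\in\mathbb F_{\bar n}$ put
\[
 \omega_j=\frac{\bar n}{v}\,\big|\{t\in[v]:at+b\equiv j \pmod{\bar n}\}\big|.
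\]
There are $O(n^2)$ pools. Each is constant on its support, which has at most $v$ elements. By pairwise independence, a uniformly random pool satisfies, for every $U\subseteq V$,
\begin{equation}\label{eq:pool}
 \E\,\omega(U)=|U|,\qquad \E\big|\omega(U)-|U|\big|\le n/\sqrt v.
\end{equation}
The next proof is Fan's bracketing argument with an explicit count. A similar count appears in Braverman et al.~\cite{bkms}.

\begin{lemma}[Pools and hyperplanes]\label{lem:pool}
There is $v_0=(r/\gamma)^{O(r)}$ such that the following holds. For any $z_1,\ldots,z_n\in\R^r$, put $U_u=\{j:\langle u,z_j\rangle\ne0\}$. Then a random pool of size $v_0$ satisfies
\[
 \E\max_{u\in\R^r}\big(|U_u|-\omega(U_u)\big)\le\gamma n.
\]
\end{lemma}
\begin{proof}
Work inside the span of the $z_j$. Say that $j$ \emph{crosses} a simplicial cone if $\langle\cdot,z_j\rangle$ takes both strict signs on its generators. The crossing sets have VC dimension $r^{O(1)}$. The $\eps$-net theorem~\cite{hw} therefore gives a set $R$ of $(r/\gamma)^{O(1)}$ indices that meets every crossing set larger than $\gamma n/2$. Add the indices of a basis to $R$.

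The hyperplanes $z_j^\perp$, $j\in R$, divide the space into pointed cones. Subdivide them barycentrically into relatively open simplicial cones. A maximal chain of faces is determined by an ordered tuple of at most $r$ hyperplanes, which cuts out the spans of its faces, and by one side for each face. Hence there are at most $(4|R|)^r$ simplicial cones. None is crossed by an index of $R$, so each is crossed by at most $\gamma n/2$ indices.

For such a cone $C$, let $U_C$ consist of the indices $j$ that do not cross $C$ and for which $z_j$ is not orthogonal to $C$. If $u\in C$, then $U_C\subseteq U_u$ and $|U_u\setminus U_C|\le\gamma n/2$. The maximum in the statement is thus at most $\gamma n/2+\sum_C|\omega(U_C)-|U_C||$. Now apply \eqref{eq:pool}.
\end{proof}

\subsection{Small alphabets with relative error}\label{sec:alphabet}
The next lemma controls the number of real variables. Its sample size is linear in both $r$ and $1/\eps$, and does not depend on $\gamma$.

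\begin{lemma}[Spanning samples]\label{lem:span}
Let $Z_j\subseteq\R^r$, $j\in V$, be subspaces, and write $Z(S)=\sum_{j\in S}Z_j$. Let $N(i)\subseteq V$ for $i\in V$, and put $K=\sum_i|V\setminus N(i)|$. The support of some pool of size $v_0$ contains a set $S$ with $|S|\le5r/\eps$ and
\[
 \big|\{(i,j):j\in N(i),\ Z_j\not\subseteq Z(S\cap N(i))\}\big|\le\eps K+\gamma n^2 .
\]
\end{lemma}
\begin{proof}
Let $b_j=|\{i:j\notin N(i)\}|$. Let $c_j(S)$ count the pairs in the displayed set whose second index is $j$.

\smallskip\noindent\textbf{Within a pool.}\enspace
We claim that every $P\subseteq V$ contains a set $S$ with $|S|\le5r/\eps$ and $c_j(S)\le\eps b_j$ for all $j\in P$.

Scan $P$ in nondecreasing order of $b_j$. At each $j$, extend an independent set as far as possible by vectors of $Z_j$. A vector chosen at this step has \emph{owner} $j$ and \emph{price} $b_j$. Start with $S$ equal to the set of owners, so $|S|\le r$. If $b_j=0$, then $Z_j$ lies in the span of vectors whose owners belong to every $N(i)$, and so $c_j(S)=0$. While some $j\in P$ has $c_j(S)>\eps b_j$, add it to $S$.

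For $l\ge0$, let $E_l$ be the span of the vectors of price less than $2^{l+1}$, and put
\[
 \Phi_l=\sum_i\Big(\dim E_l-\dim\big(E_l\cap Z(S\cap N(i))\big)\Big).
\]
Initially $\Phi_l$ is at most the total price of these vectors, and it never increases. If $2^l\le b_j<2^{l+1}$, then $Z_j\subseteq E_l$, so adding $j$ lowers $\Phi_l$ by at least $c_j(S)>\eps2^l$. A vector of price $b$ therefore accounts for at most $\sum_{l:\,2^{l+1}>b}b/(\eps2^l)\le4/\eps$ additions. This proves the claim.

\smallskip\noindent\textbf{From the pool to all indices.}\enspace
Choose $z_j\in Z_j$ outside each of the finitely many subspaces $Z(S')$, $S'\subseteq V$, that do not contain $Z_j$. Fix $i$, and replace $z_j$ by zero for $j\notin N(i)$. For any $S$, the set $\{j\in N(i):Z_j\not\subseteq Z(S\cap N(i))\}$ then equals $U_u$ for a generic $u\perp Z(S\cap N(i))$.

Take a random pool $\omega$ and apply the claim to its support. By Lemma~\ref{lem:pool}, used once for each $i$,
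\[
 \E\sum_jc_j(S)\le\E\sum_j\omega_jc_j(S)+\gamma n^2\le\eps\,\E\sum_j\omega_jb_j+\gamma n^2=\eps K+\gamma n^2.\qedhere
\]
\end{proof}

\paragraph{Templates and labels.}
A \emph{template} consists of sets $S,S'$ of size at most $5r/\eps$, each inside the support of a pool of size $v_0$, and a set $I_t\subseteq S$ of size at most $r$ for every $t\in S'$. Since $v_0\le\Gamma^{O(d)}$, there are $\Gamma^{O(d^2/\eps)}n^4$ templates.

Given a template, introduce variables $\xi=(\xi_s)_{s\in S}$ with $\xi_s\in\R^p$. Their number is $D=O(d^2/\eps)$. Let $\Xi_t$ be the matrix with columns $\hat\xi_s$, $s\in I_t$, and put
\[
 P_t=\det(\Xi_t^\top\Xi_t)I-\Xi_t\operatorname{adj}(\Xi_t^\top\Xi_t)\Xi_t^\top,
\]
with $P_t=I$ if $I_t$ is empty. When the columns of $\Xi_t$ are independent, $\ker P_t$ is their span. Associate with point $i$ the spherical equations
\[
 \|x-\xi_s\|^2=A_{is}\quad(s\in S),\qquad P_t\hat x=0\quad(t\in S'),
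\]
and also $\|x\|^2=s_i$ if norms are prescribed. Lemma~\ref{lem:formula} gives $q=(3d/\eps)^{O(d)}$ formulas, which we call \emph{labels}. Let $y_{i,a}(\xi)$ be the value of label $a$. If that value is undefined or lies outside $\mathcal D_i$, replace it by $0$ in a free instance and by $\sqrt{s_i}\,\e_1$ otherwise.

\begin{lemma}[Small alphabets]\label{lem:alphabet}
For some template and some $\xi^*\in\R^D$, there are labels $a_i$ such that the configuration $Y^0=(y_{i,a_i}(\xi^*))_{i\in V}$ has cost at most $(1+5\eps)k+3\gamma n^2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:span} with $Z_j=\R\hat x_j^*$ and $N(i)=\{j:\ell_{ij}(x_i^*,x_j^*)=0\}$, so that $K=2k$. For the resulting set $S$, put
\[
 W_i=\operatorname{span}\{\hat x_s^*:s\in S\cap N(i)\},\qquad
 N'(i)=\{j\in N(i):\hat x_j^*\in W_i,\ \hat x_i^*\in W_j\}.
\]
Then $K'=\sum_i|V\setminus N'(i)|\le2(1+2\eps)k+2\gamma n^2$.

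Apply the lemma again, now to the orthogonal complements $W_j^\perp$ and the sets $N'(i)$, to obtain $S'$. Let $F_i=\bigcap_{t\in S'\cap N'(i)}W_t$, which contains $\hat x_i^*$. Call $(i,j)$ \emph{good} if $j\in N'(i)$ and $F_i\subseteq W_j$. At most $(1+\eps)K'+\gamma n^2$ ordered pairs are not good.

Set $\xi_s^*=x_s^*$, and let $I_t$ index a basis of $W_t$. The conditions
\[
 x\in\mathcal D_i,\qquad \hat x\in F_i,\qquad \|x-x_s^*\|^2=A_{is}\quad(s\in S\cap N(i))
\]
form a subsystem of the equations of $i$, and $x_i^*$ solves it. So some label gives a solution $y_i$. The last conditions imply $[\hat y_i,w]=[\hat x_i^*,w]$ for all $w\in W_i$. For a good pair we have $\hat y_i\in W_j$ and $\hat x_j^*\in W_i$, and hence
\[
 [\hat y_i,\hat y_j]=[\hat y_i,\hat x_j^*]=[\hat x_i^*,\hat x_j^*]=A_{ij}.
\]
Therefore $2\err(Y^0)\le(1+\eps)K'+\gamma n^2$, which gives the bound.
\end{proof}

\subsection{Sparse estimates of local costs}
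Fix a configuration $Y=(y_j)$ of cost $k_0$. For weights $\omega$, put $h_i^\omega(x)=\sum_j\omega_j\ell_{ij}(x,y_j)$. We omit the superscript for unit weights.

The next lemma is related to sparsification of codes and matroid quotients~\cite{kps,quanrud}. Its proof borrows two ideas from graph sparsification: counting patterns separately in each weight class~\cite{fhhp}, and protecting a bundle of spanning sets before subsampling~\cite{koutis}. Here one sparsifier has to serve all rows of observations, with a total error proportional to $k_0$.

\begin{lemma}[Sparse estimates]\label{lem:sparse}
There are $m_0=O(d\Lambda^2/\eps^2)$ and an explicit family $\mathcal N$ of $(2q/\gamma)^{O(m_0)}n^2$ weight functions, each with support of size at most $m_0$, such that the following holds. For any $Y$ and any sets $\Sigma_i\ni y_i$ of at most $q$ points, there are $\nu\in\mathcal N$ and numbers $e_i\ge0$ with $\sum_ie_i\le8\eps k_0+2\gamma n^2$ and
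\begin{equation}\label{eq:sparse}
 h_i(x)-h_i(y_i)\le h_i^\nu(x)-h_i^\nu(y_i)+e_i\qquad(i\in V,\ x\in\Sigma_i).
\end{equation}
\end{lemma}
\begin{proof}
Let $z_j=\hat y_j$ and $\rho_{ij}=A_{ij}-[z_i,z_j]$. For a linear functional $u$ on $\R^r$, define $f_{ij}(u)=\ind[u(z_j)\ne\rho_{ij}]-\ind[\rho_{ij}\ne0]$ and
\[
 \Delta_i^\omega(u)=\sum_j\omega_jf_{ij}(u),\qquad
 W^\omega(u)=\sum_j\omega_j\ind[u(z_j)\ne0],\qquad b_i^\omega=h_i^\omega(y_i).
\]
For $u=[\hat x-z_i,\cdot\,]$ we have $\Delta_i^\omega(u)=h_i^\omega(x)-h_i^\omega(y_i)$. Moreover,
\begin{equation}\label{eq:f}
 |f_{ij}(u)|\le\ind[u(z_j)\ne0],\qquad 0\le\ind[u(z_j)\ne0]-f_{ij}(u)\le2\cdot\ind[\rho_{ij}\ne0].
\end{equation}
Add a row $i=0$ with $\rho_{0j}=0$ for all $j$, so that $\Delta_0^\omega=W^\omega$.

\smallskip\noindent\textbf{One subsampling step.}\enspace
Suppose that $\omega$ has support of size $m>m_0$, and that the ratios of its positive weights are powers of two. Let $\kappa=\lfloor m/(4r)\rfloor$. Remove sets $B_1,\ldots,B_\kappa$ from the support in turn. Each is a basis of the remaining vectors $z_j$, chosen greedily by nonincreasing weight. The remainder $R$ has at least $3m/4$ elements. Let $R_w$ consist of its elements of weight $w$. For every $a$, the vectors of $R_w$ lie in the span of the elements of $B_a$ of weight at least $w$.

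Choose independent uniform signs $\sigma_j$ for $j\in R$. Put $\omega'_j=(1+\sigma_j)\omega_j$ on $R$, and leave the other weights unchanged. We claim that, for each fixed $i$, with probability at least $1-m^{-2}$,
\begin{equation}\label{eq:step}
 |\Delta_i^{\omega'}(u)-\Delta_i^\omega(u)|\le\eta_mW^\omega(u)\quad\text{for all }u,
 \qquad\text{where }\eta_m=O(\sqrt{r/m}\,\log m).
\end{equation}

Write $W=W^\omega(u)$. Fix a weight $w$ and let $\alpha=\lfloor W/(\kappa w)\rfloor$. In some $B_a$, the functional $u$ is nonzero on at most $\alpha$ elements of weight at least $w$. If $\alpha=0$, then $u$ vanishes on $R_w$. Otherwise, once $a$ and these elements are specified, the restriction of $u$ to the span of $R_w$ lies in a space of dimension at most $\alpha$. The set of equations $u(z_j)=\rho_{ij}$, $j\in R_w$, that it satisfies is then determined by at most $\alpha$ of them. So for given $w$ and $\alpha$ there are at most $m(m+1)^{2\alpha}\le m^{5\alpha}$ patterns $(f_{ij}(u))_{j\in R_w}$.

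By Hoeffding's inequality, a pattern with $n_w$ nonzero entries has signed sum at most $\sqrt{20\alpha n_w\log m}$ in absolute value, except with probability $2m^{-10\alpha}$. The union bound over all $w$, $\alpha$, and patterns gives failure probability at most $m^{-2}$. Outside this event, $R_w$ contributes at most
\[
 w\sqrt{20\alpha n_w\log m}\le\sqrt{20W\,(wn_w)\log m/\kappa}
\]
to the left side of \eqref{eq:step}. By \eqref{eq:f}, $\sum_wwn_w\le W$. The classes with $w\le W/m^2$ contribute at most $W/m$ in total, and those with $w>W$ contribute nothing. Only $O(\log m)$ classes remain, so Cauchy--Schwarz proves the claim.

By Markov's and Chebyshev's inequalities, some choice of signs has all of the following properties:
\begin{itemize}
\item inequality \eqref{eq:step} holds for $i=0$;
\item the rows for which it fails carry at most a $1/m$ fraction of $\sum_ib_i^\omega$;
\item each sign occurs at least $m/4$ times.
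\end{itemize}
Reversing all signs preserves these properties, so we may also require $\sum_ib_i^{\omega'}\le\sum_ib_i^\omega$. For a failing row, \eqref{eq:f} and the case $i=0$ give \eqref{eq:step} with an extra term $2b_i^\omega$ on the right.

\smallskip\noindent\textbf{Iteration.}\enspace
Start from a pool $\omega$ of size $v=\lceil q/\gamma\rceil^2$. Repeat the step until the support has size at most $m_0$, and call the result $\omega^\circ$. Each step multiplies the support size by at most $3/4$. Take $m_0=Cr\Lambda^2/\eps^2$ with a large constant $C$. Summed over the steps, we then have $\sum\eta_m\le\eps/4$ and $\sum2/m\le\eps$. In particular, $W(u)$ never exceeds twice its initial value. Hence
\[
 \Delta_i^\omega(u)\le\Delta_i^{\omega^\circ}(u)+\tfrac\eps2W^\omega(u)+e_i',\qquad \sum_ie_i'\le\eps\sum_ib_i^\omega .
\]
By \eqref{eq:f}, $W^\omega\le\Delta_i^\omega+2b_i^\omega$. So $\nu=\omega^\circ/(1-\eps/2)$ satisfies $\Delta_i^\omega\le\Delta_i^\nu+2(\eps b_i^\omega+e_i')$. Thus \eqref{eq:sparse} holds with
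\[
 e_i=2(\eps b_i^\omega+e_i')+2\max_{x\in\Sigma_i}|h_i(x)-h_i^\omega(x)|.
\]
For a random pool, \eqref{eq:pool} gives $\E\sum_ie_i\le8\eps k_0+2\gamma n^2$, so some pool works. Finally, $\nu$ is specified by a pool, at most $m_0$ of its indices, and the number of times each was doubled. Let $\mathcal N$ consist of all weight functions so specified.
\end{proof}

\subsection{Deterministic mixed approximation}\label{sec:mixed}

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
Enumerate a template, a function $\nu\in\mathcal N$, and labels $a_j$ for $j\in Q_0=\supp\nu$. There are $\Gamma^{O(d^2/\eps+m_0)}n^6$ choices. For each choice, proceed as follows.

\smallskip\noindent\textbf{Tables.}\enspace
The \emph{table} of $Q\subseteq V$ at $\xi$ lists $\ell_{ij}(y_{i,a}(\xi),y_{j,a'}(\xi))$ for all $i,j\in Q$ and all labels $a,a'$. The sign of $\alpha+\beta\sqrt g$ is determined by the signs of $\alpha$, $\beta$, $g$, and $\alpha^2-\beta^2g$. Each entry involves two square roots, so it is determined by the signs of $O(1)$ polynomials in $\xi$ of degree $(2d)^{O(1)}$. By Section~\ref{sec:algebra}, we can list all tables of $Q$, each with a sample point, in time $(\Gamma|Q|)^{O(D)}L^{O(1)}$.

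\smallskip\noindent\textbf{Greedy rounds.}\enspace
Let $b=\lceil2/\gamma\rceil$. For $t=1,\ldots,b$, we define a labeled configuration $Y^t(\xi)$ and weights $\mu^t$. The weights do not depend on $\xi$. Let $y_i^t(\xi)$ be the point $x=y_{i,a}(\xi)$ that minimizes
\begin{equation}\label{eq:greedy}
 \sum_{s=1}^{t-1}\sum_j\mu^s_j\,\ell_{ij}(x,y_j^s(\xi))+(b-t)\sum_{j\in Q_0}\nu_j\,\ell_{ij}(x,y_{j,a_j}(\xi)),
\end{equation}
with ties broken by the smallest label $a$. Obtain $\mu^t$ by compressing, with error $\gamma n$, the family of sets
\[
 \{j:\ell_{ij}(y_{i,a}(\xi),y_j^t(\xi))=1\},\qquad i\in V,\ a\in[q],\ \xi\in\R^D.
\]
Put $Q_t=Q_{t-1}\cup\supp\mu^t$.

By induction, the label of $y_j^t(\xi)$ can be computed from the table of $Q_{t-1}\cup\{j\}$. The traces of the family on a set $U$ can therefore be read from the tables of the sets $Q_{t-1}\cup U\cup\{i\}$. So Lemma~\ref{lem:compress} applies with
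\[
 m=(\Gamma\log(n+L))^{O(1)},\qquad \Pi=(\Gamma m)^{O(D)}(n+L)^{O(1)}.
\]
Since $(\log x)^y\le xy^y$ for $x,y\ge1$, we have $\Pi\le\Gamma^{O(d^2/\eps)}(n+L)^{O(1)}$.

\smallskip\noindent\textbf{Rounding.}\enspace
For each table of $Q_b$, take its sample point $\xi$ and compute $Y^1(\xi),\ldots,Y^b(\xi)$. Define
\[
 B(Y,Y')=\sum_{i,j\in V}\ell_{ij}(y_i,y_j'),\qquad
 \bar B(\xi)=\binom b2^{-1}\sum_{1\le s<t\le b}B(Y^t(\xi),Y^s(\xi)).
\]
Suppose each point independently takes its position from a uniformly random round. Twice the expected cost is then at most $\bar B(\xi)+n^2/b$. Derandomize this choice by conditional expectations. The algorithm returns the cheapest configuration found, and its running time is as claimed.

\smallskip\noindent\textbf{The cost at $\xi^*$.}\enspace
Take the template, $\xi^*$, and $Y^0$ from Lemma~\ref{lem:alphabet}, and let $k_0=\err(Y^0)$. Apply Lemma~\ref{lem:sparse} to $Y^0$ and $\Sigma_i=\{y_{i,a}(\xi^*):a\in[q]\}$. Consider the choice that uses the resulting $\nu$ and the labels of $Y^0$. With all configurations evaluated at $\xi^*$, put
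\[
 e=\sum_ie_i,\qquad g_t=\sum_i\big(h_i^\nu(y_i^t)-h_i^\nu(y_i^0)\big).
\]
Summing \eqref{eq:sparse} over $i$ gives $B(Y^0,Y^s)\le2k_0+e+g_s$. Compare $y_i^t$ with $y_i^0$ in \eqref{eq:greedy}, and sum over $i$. This gives
\[
 \sum_{s=1}^{t-1}B(Y^t,Y^s)+(b-t)g_t
 \le\sum_{s=1}^{t-1}\big(B(Y^0,Y^s)+2\gamma n^2\big)
 \le\sum_{s=1}^{t-1}\big(2k_0+e+g_s+2\gamma n^2\big).
\]
When we sum over $t$, each $g_s$ has coefficient $b-s$ on both sides and cancels. Hence $\bar B(\xi^*)\le2k_0+e+2\gamma n^2$.

\smallskip\noindent\textbf{The cost at a sample point.}\enspace
For every $\xi$, the guarantees of $\mu^s$ and $\mu^t$, applied in turn, give
\[
 \Big|B(Y^t,Y^s)-\sum_{i,j}\mu^t_i\mu^s_j\,\ell_{ij}(y_i^t,y_j^s)\Big|\le3\gamma n^2.
\]
The weighted sum depends only on the table of $Q_b$. The sample point $\xi$ with the same table as $\xi^*$ therefore has $\bar B(\xi)\le\bar B(\xi^*)+6\gamma n^2$. The output has cost at most $(1+O(\eps))k+O(\gamma n^2)$. Dividing $\eps$ and $\gamma$ by a constant completes the proof.
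\end{proof}

\subsection{Voting, recursion, and proof of the EPTAS}\label{sec:recursion}
This step adapts Fan's concentration and voting argument~\cite{fan}; see also~\cite{ks,bhore}. We select a single flat and keep the recursive instance rational. There is then no branching, and algebraic degrees do not accumulate. Set
\[
 \sigma=\frac{\eps}{176(d+2)^2},\qquad \gamma_0=\sigma^{2(d+3)}.
\]

\begin{lemma}[Dimension reduction]\label{lem:reduce}
Suppose we are given a feasible $Y$ with $\err(Y)\le\gamma_0n^2$, and that all prescribed norms, if any, are positive. We can compute either a configuration of cost at most $(1+\frac{\eps}{d+2})k$, or a rational prescribed-norm instance whose optimum is at most this value and whose solutions lift to configurations of equal cost. The dimension of the new instance is at most $p$, and is less than $p$ if the old instance has prescribed norms.
\end{lemma}
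\begin{proof}
Flats, spans, and bases are affine in a free instance and linear otherwise. The empty set counts as an affine flat.

\smallskip\noindent\textbf{A concentrated flat.}\enspace
Repeatedly remove a basis of the remaining points of $Y$. Let $F_t$ be the span of the points left after $t$ removals. Put $t_l=\lfloor\sigma^ln\rfloor$ for $1\le l\le r$. Points remain at all these times, since $r\sigma<1$. The $r$ flats $F_{t_l}$ are nested and have at most $r-1$ possible dimensions. Hence $F_{t_{l+1}}=F_{t_l}$ for some $l<r$; call this flat $F$. Put
\[
 \lambda=\sigma^l/2,\qquad \beta=\sigma\lambda n\ge\sqrt{\gamma_0}\,n.
\]
At most $rt_{l+1}\le2r\beta$ points of $Y$ lie outside $F$. Also, $F$ has at least $t_l-t_{l+1}+1\ge\lambda n$ disjoint bases in $Y$. So every proper subflat misses at least $\lambda n$ points of $Y$ in $F$.

Consider any graph on $V$ with at most $2\gamma_0n^2$ edges. At most $4\beta$ of its vertices have degree above $\beta$, and $(r+4)\beta<\lambda n$. We can therefore choose greedily a basis of $F$ in $Y$ whose members are pairwise nonadjacent and have degree at most $\beta$. Call such a basis \emph{clean}.

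\smallskip\noindent\textbf{Profiles.}\enspace
The \emph{profile} of $x\in\mathcal D_i$ consists of its projection onto $F$ and its squared distance to $F$. It determines the function $v\mapsto\|x-v\|^2$ on $F$. For two distinct profiles, the difference of these functions is a nonzero affine function, which vanishes at the origin if norms are prescribed. So the two functions agree only on a proper subflat.

Choose a clean basis for the graph of disagreements of $Y$. Let $J$ consist of the indices $j$ with $y_j\in F$ that have no disagreement with this basis. Then $|V\setminus J|\le3r\beta$. For each $i$, we select a profile that minimizes
\[
 c_i(x)=\sum_{j\in J}\ell_{ij}(x,y_j)
\]
up to an additive error $\beta$.

\smallskip\noindent\textbf{Computing the profiles.}\enspace
Use the clean basis as a coordinate system on $F$. Its origin $o$ is the first basis point in a free instance, and is $0$ otherwise. The Gram matrix $G$ of this system is rational, and so are the coordinates $v_j$ of $y_j$ for $j\in J$. All of them can be computed from the input data.

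Describe a profile by the coordinates $u$ of the projection and by $\theta=\|x-o\|^2$. Observation $j$ becomes the linear equation
\[
 \theta-2u^\top Gv_j+v_j^\top Gv_j=A_{ij}.
\]
Feasibility means $\theta-u^\top Gu\ge0$, with equality if $\dim F=p$, and also $\theta=s_i$ if norms are prescribed. Any $2m$ of the equations have $(2m)^{O(d)}$ satisfaction patterns. Lemma~\ref{lem:compress} thus replaces $J$ by $(d\log(n+L)/\gamma_0)^{O(1)}$ weighted equations, with error $\beta/2$.

To minimize the weighted cost, it suffices to find a feasible solution of each subsystem of at most $r$ equations that has one. For the empty subsystem of a free instance, take $(u,\theta)=0$. In all other cases, $\theta-u^\top Gu$ is strictly concave on the solution space and has a rational maximizer. If $\dim F<p$, test this maximizer. If $\dim F=p$, move from it along a rational direction, if possible, until the function vanishes. This needs one square root.

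\smallskip\noindent\textbf{Cost of the best completion.}\enspace
The distances of $X^*$ and $Y$ differ on at most $2\gamma_0n^2$ pairs. Take a clean basis for this graph. Move $X^*$ by an isometry, linear if norms are prescribed, so that it coincides with $Y$ on that basis. Every $j\in J$ that is not adjacent to the basis then has the same profile in both configurations, and hence $x_j^*=y_j$.

Let $H$ be the set of points with more than $\lambda n/8$ disagreements in $X^*$. Then $|H|\le16k/(\lambda n)\le\beta$. Put
\[
 J'=\{j\in J\setminus H:x_j^*=y_j\},\qquad c_i'(x)=\sum_{j\in J'}\ell_{ij}(x,x_j^*).
\]
We have $|V\setminus J'|\le5r\beta$. Hence any point $x_i'$ with the selected profile satisfies
\begin{equation}\label{eq:vote}
 c_i'(x_i')\le c_i'(x_i^*)+6r\beta.
\end{equation}
If $i\notin H$, then $c_i'(x_i^*)\le\lambda n/8$, whereas every other profile has $c_i'\ge7\lambda n/8-5r\beta$. Since $11r\sigma<3/4$, inequality \eqref{eq:vote} shows that we selected the profile of $x_i^*$.

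Now move each $i\in H$ from $x_i^*$ to $x_i'$. Each such point gains at most $6r\beta$ disagreements with $J'$ and at most $5r\beta$ others. The total increase is at most $11r\beta|H|\le176r\sigma k\le\eps k/(d+2)$.

\smallskip\noindent\textbf{The residual instance.}\enspace
If $\dim F=p$, the profiles determine the configuration. Otherwise the components orthogonal to $F$ remain to be chosen. This is a rational instance in dimension $p-\dim F$, with squared norms $\theta_i-u_i^\top Gu_i$ and observations $A_{ij}-(u_i-u_j)^\top G(u_i-u_j)$. If the old instance has prescribed norms, all $y_i$ are nonzero, and so $\dim F\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume $\eps\le1/2$. Given the current instance, first set aside all points of prescribed norm zero. Their pairs have a fixed nonnegative cost, so this preserves approximation ratios. If points remain, compute $Y$ by Lemma~\ref{lem:mixed} with $\gamma=\eps\gamma_0$. If $\err(Y)>\gamma_0n^2$, then $(1-\eps)\err(Y)\le(1+\eps)k$, and we return $Y$. Otherwise we apply Lemma~\ref{lem:reduce} and recurse if necessary.

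There are at most $d+1$ reductions. The approximation ratio is therefore at most
\[
 \Big(1+\frac{\eps}{d+2}\Big)^{d+1}\frac{1+\eps}{1-\eps}=1+O(\eps),
\]
and we rescale $\eps$.

By Cramer's rule, each reduction multiplies the largest bit length of an entry by $(2d)^{O(1)}$. The total growth is $(2d)^{O(d)}$. Each cost or rank test on $Y$ involves one sample point $\xi$ and $O(d)$ square roots, so it takes place in a number field of degree $(2d)^{O(d^2/\eps)}$. To produce the output, convert the projections at each level to orthonormal coordinates by an $LDL^\top$ factorization of $G$, and concatenate the levels. The output cost is the cost at the last level plus the fixed costs. Finally, $\log\Gamma=O(d\Lambda)$, so Lemma~\ref{lem:mixed} gives the stated running time.
\end{proof}

\section{Hardness in terms of dimension and accuracy}\label{sec:lower}

Gap-ETH~\cite{dinurgap,mr} states that, for some constant $\kappa_0>0$, no algorithm running in time $2^{o(N)}$ distinguishes satisfiable 3-CNF formulas with $N$ clauses from those in which every assignment violates at least $\kappa_0N$ clauses. Under ETH, the sparsification lemma~\cite{ipz} and Dinur's PCP theorem~\cite{dinur} exclude time $2^{N/\log^{c'}N}$ for such a gap problem, for some constant $c'$. Standard reductions of linear size~\cite{py} let us assume that each clause has three distinct variables and that each variable occurs $O(1)$ times. We call such an input a \emph{gap formula}.

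\begin{theorem}[Reduction from gap formulas]\label{thm:reduction}
There are constants $c_1,\eps_0>0$ such that the following holds. Given $d\ge1$, $\eps\le\eps_0$, and a gap formula with at most $c_1T(d,\eps)$ clauses, one can construct in time $(2d)^{O(d)}\eps^{-O(1)}$ an EMVD instance $A$ such that any estimate of $\OPT_d(A)$ within a factor $1+\eps$ decides the formula.
\end{theorem}

We first develop two tools, and then give one construction for each term of $T$. Notation from Section~\ref{sec:upper} is not carried over, apart from the lift $\hat x$.

\subsection{Test systems}
Fix a constant $\beta>0$. A \emph{test system} in dimension $d$ has two sets $Z_1,Z_2$ of \emph{players}. Some pairs in $Z_1\times Z_2$ have a \emph{target} inner product. Each player $z$ chooses a vector $x\in\R^d$ subject to
\[
 \|x\|^2=s_z,\qquad C_zx=b_z,
\]
where the $d\times d$ matrices $C_z$ take only $O(1)$ distinct values. For some coordinates, the player also has two \emph{permitted} values. All data are rational.

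A solution of the player's equations is \emph{honest} if all these coordinates take permitted values. It is \emph{admissible} if at most $\beta d$ of them do not. We require every player to have an honest vector. The \emph{value} of an assignment is the number of targets met, divided by $|Z_1||Z_2|$.

\begin{lemma}[Embedding test systems]\label{lem:embed}
Suppose that, for given $\theta$ and $\delta>0$, either some honest assignment has value at least $\theta$, or every admissible assignment has value at most $\theta-\delta$. In time $2^{O(d)}$ times a polynomial in the size of the system, one can construct an EMVD instance in dimension $d$ such that a $(1+c_2\delta)$-estimate of its optimum distinguishes the two cases. Here $c_2>0$ is a constant.
\end{lemma}
\begin{proof}
\textbf{Construction.}\enspace
Replicate the players, uniformly on each side, until both sides have size $n_0/2$ with $n_0\ge4^d$. The best honest and admissible values do not change, as one sees by keeping a random copy of each player. Create a point for every player. Add reference points with the following intended positions:
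\begin{enumerate}
\item[(a)] for each coordinate $t$, two groups of $w=\lceil n_0/(\beta d)\rceil$ points at the unit vector $\e_t$;
\item[(b)] for each of the matrices $C$, the points $C^\top(1,l,\ldots,l^{d-1})^\top$ for $l\in[n_1]$, where $n_1=n_0+2dw+d$;
\item[(c)] $n_2$ points at the origin, where $n_2$ exceeds the number of all previous points by $d+2$;
\item[(d)] a \emph{frame} of points $(l,l^2,\ldots,l^d)$, $l=1,2,\ldots$, making up $99\%$ of all points.
\end{enumerate}
The total number of points is $n=O(n_0)$. Observations between references are their intended squared distances.

Two points with intended squared norms $s,s'$ are \emph{asked} to have inner product $g$ by the observation $s+s'-2g$. We ask for the targets between players. We ask each player $z$ for inner product zero with (c), and for the inner products implied by $C_zx=b_z$ with its own group in (b). If coordinate $t$ of $z$ has permitted values, we ask for one of them with each of the two groups at $\e_t$. All other observations, and any that would be negative, are set to a single number that is too large to be met by points with their intended norms.

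\smallskip\noindent\textbf{The references stay in place.}\enspace
Let $r=d+2$. Any $r$ lifts of intended frame positions are independent. Indeed, the $(d+1)$st derivative of $\sum_{a=1}^dl^{2a}$ is positive for $l>0$. By Rolle's theorem, a nonzero linear form therefore vanishes on at most $d+1$ of these lifts.

Take an optimal configuration. Its cost is at most $n_0n\le n^2/100$. Let $G$ be the set of frame points with at most $n/10$ disagreements, so $|G|\ge0.79n$. Say that two points agree if they are equal or their observation is met. Fix $i,j\in G$. At least $0.69n$ points of $G$ agree with $j$. Each of them agrees with at least $0.59n$ points of $G$ that agree with $i$. Since $0.69n2^{-r}\ge r$, double counting gives $r$-sets $R,R'\subseteq G$ such that all pairs in $R\times R'$, $\{i\}\times R'$, and $R\times\{j\}$ agree.

The actual and intended squared distance matrices have rank at most $r$, and their common block $R\times R'$ is invertible. The agreeing entries therefore determine entry $(i,j)$ of both matrices. So after an isometry, all of $G$ is in its intended position.

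A misplaced reference now agrees with at most $d+1$ points of $G$, and so with at most $0.21n+d+1$ points in total. In its intended position it would agree with at least $0.79n$. By optimality, no reference is misplaced.

\smallskip\noindent\textbf{The players are admissible.}\enspace
Compare a player with an honest replacement. With a wrong norm, it meets at most $d+1$ frame observations, and fewer than $n_2$ observations in total. With the right norm but $C_zx\ne b_z$, it meets at most $d-1$ observations in (b), and fewer than $n_1+n_2$ in total. With more than $\beta d$ values that are not permitted, it loses more than $n_0$ observations in (a). In each case the replacement is strictly better.

All honest assignments meet the same known number of observations involving references, and admissible assignments meet no more. So for a known $K\le n^2$, the optimum is at most $K-\theta n_0^2/4$ in the first case, and at least $K-(\theta-\delta)n_0^2/4$ in the second. The difference is $\Omega(\delta n^2)$.
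\end{proof}

\subsection{An integrality gadget}
The gadget applies the erasure decoding of expander codes~\cite{ss} over the reals.

\begin{lemma}[Robust integrality]\label{lem:gadget}
There is a constant $\beta_0>0$ such that, for all large $p$, one can find in time $p^{O(p)}$ a binary matrix $H$ with $20p$ columns and a vector $x^\circ\in\{\pm1\}^{20p}$ with the following properties.
\begin{enumerate}
\item The solutions $x\in\{\pm1\}^{20p}$ of $Hx=Hx^\circ$ take all sign patterns on the first $2p$ coordinates.
\item Every real solution with at most $\beta_0p$ entries outside $\{\pm1\}$ consists of odd integers of absolute value $p^{O(p)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=20p$. Take $R=\lceil P/100\rceil$ rows, and put eight ones at random in each column. The probability that some $s$ columns meet at most $4s$ rows is at most $\binom Ps\binom R{4s}(4s/R)^{8s}$. For small $\beta_0$, the sum over $1\le s\le\beta_0p$ is less than one. Exhaustive search thus finds an $H$ in which every nonempty set of at most $\beta_0p$ columns meets some row exactly once.

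On sign vectors, $Hx$ takes at most $\binom{8P+R}{R}\le2^{P/2}$ values. Some value $Hx^\circ$ therefore has at least $2^{P/2}$ preimages. This exceeds $\sum_{i<P/10}\binom Pi$, so by the Sauer--Shelah lemma the preimages shatter $2p$ coordinates. Find these coordinates by exhaustive search and move them to the front.

For the second property, treat the exceptional coordinates one at a time. Some row contains exactly one untreated coordinate $t$. It gives $x_t=x_t^\circ+\sum_{t'}(x_{t'}^\circ-x_{t'})$, where the other entries $x_{t'}$ of the row are already known to be odd. So $x_t$ is odd. Each step increases the largest absolute value by a factor $O(p)$.
\end{proof}

In the next two subsections, $d$ exceeds a large constant, $p=\lfloor d/80\rfloor$, and $\beta=\beta_0/160$. Unused coordinates are set to zero by the linear equations.

A \emph{gadget} is a vector $x\in\R^{20p}$ with equations $Hx=Hx^\circ$ and permitted values $\pm1$. A player may hold a scaled and translated copy of a gadget, since this affects only $b_z$ and the permitted values. In an admissible vector, every gadget has odd entries. Hence its \emph{excess} $\chi(x)=\|x\|^2-20p$ is nonnegative, and vanishes only if $x$ is a sign vector.

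Let $M=p^{Cp}$ for a large constant $C$. We will use the fact that
\begin{equation}\label{eq:digits}
 \sum_{l\ge0}M^l\vartheta_l=0\ \text{ for integers }|\vartheta_l|<M\quad\Longrightarrow\quad\vartheta_l=0\ \text{ for all }l.
\end{equation}
The \emph{encoding} of a system of affine equations $\vartheta_1=\vartheta_2=\cdots=0$ is the affine form $\sum_{l\ge1}M^l\vartheta_l$.

\paragraph{Bundles.}
Let $N$ be a multiple of $p$, and take a gap formula with at most $N/6$ clauses. Form disjoint copies until there are between $N/4$ and $N/2$ occurrences of variables. Add dummy elements to obtain a set $E$ of size $N$.

Partition $E$ into \emph{bundles} of size $p$ in two ways. Partition~1 keeps the occurrences in each clause together, and partition~2 keeps the occurrences of each variable together. Greedy packing achieves this, since some bundle is always at most half full.

Give every element a sign. In partition~1, a clause with literal values $l_1,l_2,l_3$ has the equation $l_1+l_2+l_3+w_1+w_2=1$, with two auxiliary signs $w_1,w_2$. It can be satisfied exactly when some $l_a$ equals $1$. In partition~2, the equations say that occurrences of the same variable are equal. Each bundle thus has a solvable system in at most $2p$ signs. We place these signs in the first coordinates of a gadget.

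Call a vector in $\{\pm1\}^E$ \emph{$h$-valid} if it extends to a solution in every bundle of partition $h$. If the formula is satisfiable, some vector is both $1$-valid and $2$-valid. Otherwise, for a constant $\kappa>0$,
\begin{equation}\label{eq:gap}
 \text{every $1$-valid vector differs from every $2$-valid vector in at least $\kappa N$ elements.}
\end{equation}

\subsection{\texorpdfstring{The term $d^3/\eps$}{The first term}}

\begin{lemma}[Storing bits in real numbers]\label{lem:first}
For every integer $G\ge1$, a gap formula with at most $Gp^3/6$ clauses reduces to a test system with gap $\delta=\Omega(1/G)$.
\end{lemma}
\begin{proof}
\textbf{Construction.}\enspace
Let $N=Gp^3$. Index the bundles of partition $h$ by \emph{cells} $(h,g,s,t)$, with $g\in[G]$ and $s,t\in[p]$. The cells with the same $(h,g,s)$ form a \emph{row}. The coordinates consist of two \emph{slots} $\R^{p+1}\times\R^p\times\R^{20p}$, one for each $h$, and one slack coordinate.

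The set $Z_1$ contains a \emph{storage player} $(h,g,l)$ for each $h$, $g$, and $l\in[p^3]$. In slot $h$ it holds $(a_l,u,0)$, where $a_l=(1,l,\ldots,l^p)$ and $u\in\R^p$ is free. Its other slot is zero, its slack coordinate is free, and its prescribed norm is large.

The set $Z_2$ contains a \emph{reader} $(e,Q)$ for each $e\in E$ and each nonempty $Q\subseteq\{1,2\}$. For $h\in Q$, let $(h,g,s,t)$ be the cell that contains $e$. In slot $h$ the reader holds
\[
 (\pi^h+\e_t,\ -\e_s,\ |Q|x^h+\alpha^h),
\]
where $\pi^h\in\R^{p+1}$ is free, $x^h$ is a gadget, and $\alpha^h$ is a fixed vector chosen below. Its other coordinates are zero. Its target with the storage player $(h,g,l)$ is $\langle a_l,\e_t\rangle$. This target is met exactly when $\langle a_l,\pi^h\rangle=u_s$.

Let $\Psi_e(x^1,x^2)$ encode the systems of both bundles that contain $e$, together with the equality of the two signs of $e$. For a large $\rho$, put
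\[
 \zeta^h=\rho-\|\pi^h+\e_t\|^2,\qquad \Phi_h(x)=\sum_{a=1}^{20p}M^{20p(h-1)+a}x_a.
\]
We impose on the reader the equation
\begin{equation}\label{eq:reader}
 \sum_{h\in Q}\zeta^h=\sum_{h\in Q}\big(|Q|^2\chi(x^h)+\Phi_h(x^h)\big)+\ind[|Q|=2]\,M^{40p}\Psi_e(x^1,x^2).
\end{equation}
Choose $\alpha^h$ by completing the square in $|Q|x^h$. Then \eqref{eq:reader} is exactly a norm equation for the reader. It has an honest solution when $\rho$ is large. There are five matrices $C_z$, and all numbers have polynomial bit length.

\smallskip\noindent\textbf{Completeness.}\enspace
Take a vector that is valid for both partitions, and extend it in each cell to an honest gadget. For a row $(h,g,s)$, let $\pi_t=-\Phi_h(x)/2$, where $x$ is the gadget of its $t$th cell. Choose $\pi_{p+1}$ so that $\|\pi\|^2=\rho-1$. All readers of the row use this $\pi$ and the gadgets of their cells. Then $\zeta^h=\Phi_h(x^h)$, and \eqref{eq:reader} holds. The storage players set $u_s=\langle a_l,\pi\rangle$ and adjust their slack. Every target is met.

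\smallskip\noindent\textbf{Soundness.}\enspace
Take an admissible assignment. Call a reader \emph{sound} if it meets more than three quarters of its targets in each slot that it uses. Two sound readers of the same row both meet their targets with more than $p^3/2$ storage players. Any $p+1$ of the vectors $a_l$ are independent, so the two readers hold the same $\pi^h$. Hence all sound readers of a cell have the same $\zeta^h$. By \eqref{eq:digits}, those with $|Q|=1$ also hold the same gadget, which we call the \emph{content} of the cell.

Suppose that all three readers of $e$ are sound. Subtract the two equations \eqref{eq:reader} with $|Q|=1$ from the one with $|Q|=2$, and apply \eqref{eq:digits}. Digits $1,\ldots,40p$ show that the gadgets $x^1,x^2$ of the reader with $|Q|=2$ are the contents of its two cells. Digit zero then gives $3\chi(x^1)+3\chi(x^2)=0$, so both contents are sign vectors. The remaining digits show that they solve their bundle systems and agree on $e$.

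In each cell, use the content if it exists and is a sign solution of the bundle system. Use an arbitrary sign solution otherwise. This gives a $1$-valid and a $2$-valid vector that agree on every element with three sound readers. By \eqref{eq:gap}, at least $\kappa N$ readers are unsound, and each misses at least $p^3/4$ targets. Since $|Z_1||Z_2|=6N^2$, the gap is at least $\kappa/(24G)$.
\end{proof}

\subsection{\texorpdfstring{The term $d^2/\eps^2$}{The second term}}
We use a consequence of the central limit theorem. For every $\eta>0$ there is a constant $k$ such that, for all large $m$, every sum $S$ of at most $m$ centered, $k$-wise independent variables with values in $[-2,2]$ satisfies
\begin{equation}\label{eq:clt}
 \Big|\,\E|S|-\sqrt{2\Var(S)/\pi}\,\Big|\le\eta\sqrt m.
\end{equation}
To see this, take a sequence of counterexamples with $k,m\to\infty$ and $\Var(S)/m\to v$. All moments of $S/\sqrt m$ converge to those of a centered normal variable of variance $v$. So $\E|S|/\sqrt m\to\sqrt{2v/\pi}$, a contradiction.

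For constant $k$, polynomials over finite fields give sample spaces of polynomial size for $k$-wise independent uniform variables with $2$, $3$, or $6$ values.

\begin{lemma}[Testing by variance]\label{lem:second}
For every large multiple $m$ of $p$, a gap formula with at most $p^2m/6$ clauses reduces to a test system with gap $\delta=\Omega(1/\sqrt m)$.
\end{lemma}
\begin{proof}
\textbf{Routing.}\enspace
Let $N=p^2m$, and index the bundles of each partition by $I=[p]\times[m]$. The elements of $E$ are the edges of a $p$-regular bipartite multigraph between the two partitions. By K\H onig's theorem, it splits into perfect matchings $\tau_1,\ldots,\tau_p$, which we view as permutations of $I$. In each bundle, the element belonging to $\tau_t$ occupies coordinate $t$.

We use the usual three-stage routing: write $\tau_t=\tau_{t,3}\tau_{t,2}\tau_{t,1}$, where $\tau_{t,1}$ and $\tau_{t,3}$ preserve the first component of an index and $\tau_{t,2}$ preserves the second. To obtain this factorization, apply K\H onig's theorem to the $m$-regular multigraph that $\tau_t$ induces on first components. Let $s_1(i)=s_3(i)\in[p]$ be the first component of $i$, and let $s_2(i)\in[p]$ be its second component modulo $p$. Then $\tau_{t,h}$ preserves $s_h$, and each fiber of $s_h$ has size $m$.

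\smallskip\noindent\textbf{Construction.}\enspace
The set $Z_1$ consists of four layers of \emph{data players}, numbered $0$ to $3$ and each indexed by $I$. Data player $i$ holds
\[
 (\e_{s_1(i)},\e_{s_2(i)},\e_{s_3(i)},x+\alpha)\in(\R^{20p})^4,
\]
where $x$ is a gadget. Choose $\alpha$ so that the norm equation reads $\chi(x)+\Psi(x)=0$. In layers $0$ and $3$, the form $\Psi$ encodes the system of bundle $i$ of partitions $1$ and $2$, respectively. In the middle layers, $\Psi=0$. By \eqref{eq:digits}, every admissible $x$ is a sign vector that solves its system.

Take a sample space of $k$-wise independent uniform vectors $c\in\{-2,0,2\}^I$. The set $Z_2$ contains a \emph{tester} $(h,t,c)$ for each $h\in[3]$, $t\in[p]$, and $c$ in the sample space. It holds a gadget $y$ in block $h$, the vector $\e_t$ in block $4$, and zero elsewhere. Its norm equation is $\chi(y)=0$. So an admissible $y$ is a sign vector, and $y_1,\ldots,y_p$ can be chosen freely.

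The inner product of this tester with data player $i$ is $y_{s_h(i)}+x_t+\alpha_t$. For each $i\in I$, the tester has two targets: one with player $i$ of layer $h-1$, and one with player $\tau_{t,h}(i)$ of layer $h$. Each requires $y_{s_h(i)}+x_t=c_i$, where $x$ is the gadget of that data player.

\smallskip\noindent\textbf{The value.}\enspace
Fix the data players and a triple $(h,t,s)$. For each of the $m$ indices $i$ with $s_h(i)=s$, the two targets involve two data signs. Let $u$ be the number of indices for which these signs differ.

Let $R(y_s)$ be the number of these $2m$ targets that are met, and put $S=R(1)-R(-1)$. Over random $c$, both $R(1)$ and $R(-1)$ have mean $2m/3$. An index contributes to $S$ a centered variable, of variance $8/3$ if its two signs agree and $2/3$ if they differ. By \eqref{eq:clt}, the best choice of $y_s$ meets on average
\[
 \frac{2m}3+\frac12\E|S|=\frac{2m}3+\sqrt{\frac{8m/3-2u}{2\pi}}\pm\eta\sqrt m
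\]
targets. The best value of the system for these data players is the average of this quantity over the $3p^2$ triples, divided by $4m$.

If the formula is satisfiable, copying signs along the routes makes every $u$ zero. Otherwise, by \eqref{eq:gap}, at least $\kappa N$ routes have different signs at their two ends. The average of $u$ is then at least $\kappa m/3$. Since $\sqrt{8m/3-2u}\le\sqrt{8m/3}-u/(2\sqrt m)$, a small enough constant $\eta$ gives a gap $\Omega(1/\sqrt m)$.
\end{proof}

Small dimensions leave no room for the gadget, but a simpler variance test suffices there.

\begin{lemma}[Small dimensions]\label{lem:third}
In every dimension $d\ge1$, a large gap formula with $m/2$ clauses reduces to a test system with gap $\delta=\Omega(1/\sqrt m)$.
\end{lemma}
\begin{proof}
Replace each clause $l_1\vee l_2\vee l_3$ by the not-all-equal triples $(l_1,l_2,w)$ and $(\neg w,l_3,f)$. Here $w$ is a new variable and $f$ is a new copy of the constant false. Both triples can be satisfied exactly when the clause is. Color the $m$ triples with $O(1)$ colors so that triples of the same color are disjoint.

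The equations restrict every player to $\pm\e_1$, and fix the constants. The variables and constants form $Z_1$. A tester in $Z_2$ is specified by a color and a point of a $k$-wise independent sample space. The sample point selects, in each triple of that color, a uniformly random ordered pair $(l,l')$ of distinct entries. If the tester has sign $y$, its targets require $ly=1$ and $l'y=-1$.

Suppose a color has $m'$ triples, of which $u$ are violated. With its best sign, a tester of that color meets $m'+|S|$ targets, where $S=\sum(l-l')/2$ has variance $2(m'-u)/3$. If the formula is satisfiable, all $u$ can be zero. Otherwise they sum to $\Omega(m)$. Now use \eqref{eq:clt}, the bound $\sqrt{m'}-\sqrt{m'-u}\ge u/(2\sqrt m)$, and $|Z_1|=O(m)$.
\end{proof}

\subsection{Transferring the hardness}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $c_3>0$ be a small constant, and choose $\eps_0$ and $c_1$ small in terms of it. There are three cases.
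\begin{itemize}
\item If $d$ is too small for the gadget, then $T=O(1/\eps^2)$. Use Lemma~\ref{lem:third}, deciding formulas of constant size directly.
\item If $d$ is large and $\eps\ge1/d$, then $T\le2d^3/\eps$. Use Lemma~\ref{lem:first} with $G=\lfloor c_3/\eps\rfloor$.
\item If $d$ is large and $\eps<1/d$, then $T\le2d^2/\eps^2$. Use Lemma~\ref{lem:second}, with $m$ the largest multiple of $p$ below $c_3^2/\eps^2$. We have $m=\Theta(1/\eps^2)$, because $c_3^2/\eps^2\ge c_3^2d/\eps_0$.
\end{itemize}
In each case the construction accommodates $c_1T$ clauses, and its gap satisfies $c_2\delta\ge\eps$. Lemma~\ref{lem:embed} produces the EMVD instance within the stated time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given a gap formula with $N$ clauses, take a pair $(d,\eps)$ on the curve with $N/c_1\le T=O(N)$. Since $d\le T^{1/3}$ and $1/\eps\le T^{1/2}$, Theorem~\ref{thm:reduction} builds an instance in time $2^{O(N^{1/3}\log N)}$. An algorithm with running time $2^{o(T)}(n+L)^{O(1)}$ would then decide the formula in time $2^{o(N)}$, contradicting Gap-ETH. An algorithm with running time $2^{T/\log^cT}(n+L)^{O(1)}$ would decide it in time $2^{O(N/\log^cN)}$, contradicting ETH when $c>c'$.
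\end{proof}

\section*{Conclusion}
Under ETH, the optimal parameter dependence of an EPTAS for EMVD has exponent $d^3/\eps+d^2/\eps^2$, up to logarithmic factors. We have not removed these factors. In particular, we do not know whether time $2^{O(1/\eps^2)}(n+L)^{O(1)}$ is achievable in every fixed dimension. Our lower bound also leaves open whether the cubic dependence on $d$ persists for large constant approximation ratios.

\end{document}
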